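\documentclass[twocolumn,aps,prc,eqsecnum]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Reconstruction of the b-jet energy loss distribution from single top quark decays in heavy ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint distribution of the initial transverse momentum of the b-quark from top decay and any property of the quenched jet is expressed in closed form through the charged lepton and the jet. The formula holds for arbitrary top spectrum, top polarization and energy loss, and does not use the missing energy. It is exact for a two-body top decay with an undeflected jet axis and negligible widths. Explicit event weights give the distribution of the invariant mass of the W-boson and the b-jet without reconstructing the W-boson. With cuts on the lepton momentum, pseudorapidity and distance from the jet, the distribution in events with a left-handed W-boson is proved to remain uniquely determined above an explicit threshold. This suffices to fix the quenching weight of reconstructed jets. For a 20 GeV lepton cut and no distance cut the threshold is 72 GeV.
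\end{abstract}

\maketitle

\section{Introduction}

Jets which cross quark-gluon matter lose part of their energy, as is seen directly in PbPb collisions at the LHC~\cite{atlasjet,cmsjet}. The basic quantity is the quenching weight, the probability of a given loss at a given initial momentum~\cite{bdms,sw}. Since the initial momentum is not observed, this probability is inferred indirectly. Bayesian analyses fold a parametrized weight with a reference spectrum and fit it to data~\cite{he,falcao}. Quantile matching of PbPb and pp spectra estimates the mean loss, and is exact when the medium preserves the ordering of jet momenta~\cite{brewer,quantile}. A recoiling photon or Z-boson gives the initial momentum up to additional radiation, and this method has also been studied for b-jets~\cite{huang}.

Top quarks are a more recent probe~\cite{bhatt,dent}. Baskakov, Boos, Dudko, Lokhtin and Snigirev~\cite{source} simulated single top production in PbPb collisions with the PYQUEN model of energy loss. They found a lower and broader peak in the invariant mass of the W-boson and the b-jet, a softer b-jet spectrum, and little change in the top spin angle. Hadronic W decays in top pair events were later proposed as a probe of the time structure of the medium~\cite{time}. Top pair production has now been observed in PbPb collisions~\cite{atlastop,cmstop}. In Ref.~\cite{cmstop} quenching is taken into account through a mean jet response measured in Z+jet events. In the top quark studies~\cite{bhatt,source,time,cmstop} the energy loss is an input.

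In this paper we solve the inverse problem: the distribution of the energy loss, with its dependence on the initial momentum, is obtained from the top decay products. No parametrization of the loss, parton distributions, reference spectrum or neutrino momentum is needed. The main obstacle is that single top quarks are strongly polarized~\cite{mahlon,boos}, so that the decay angles are correlated with the b-quark momentum. We show that the whole effect of the polarization can be measured and subtracted.

Several ingredients are known. The lepton--b invariant mass measures the W helicity~\cite{kane}, and its moments are sensitive to b fragmentation~\cite{corcella}. The fixed energy ratio of a collinear lepton and b-quark appears as a kink in the energy sharing of boosted top quarks~\cite{shelton,papa}. The use of polynomial moments to prove uniqueness comes from the theory of the Radon transform~\cite{helgason,strichartz}. The closest methods in top physics are the fit of a b-jet energy scale using the missing momentum~\cite{fiedler}, and the production-independent mass determinations from the b energy peak~\cite{agashe} and from lepton weight functions~\cite{kawabata}. These extract a few parameters, and the last two assume no polarization along the top momentum. To our knowledge the inversion formula, the weights and the uniqueness result below are new.

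\section{Description of single top quark production and decay}

We treat the three scenarios of lepton acceptance listed in Table~\ref{tab}. Cuts on the jets are arbitrary in all of them. The second has the lepton cuts of Ref.~\cite{source}. The third adds the lepton--jet separation used in Ref.~\cite{cmstop}.

\begin{table}[b]
\begin{tabular}{|l|c|c|}
\hline
Lepton cuts & Determined & Range of $E$ \\ \hline
(1) none & $N$, $N_L$ & all \\ \hline
(2) $p_{\rm T}>20$ GeV, $|\eta|<2.5$ & $N_L$ & $>72$ GeV \\ \hline
(3) the same, $\Delta R>0.4$ & $N_L$ & $>92$ GeV \\ \hline
\end{tabular}
\caption{Distributions of the initial b-quark transverse momentum $E$, defined in Eq.~(\ref{defN}), which are fixed by the lepton and the jet. The last threshold uses the bound $Q=1$ TeV in Eq.~(\ref{Ec}).}
\label{tab}
\end{table}

\subsection{Initial state}

We consider $t\to Wb$, $W\to l\nu$. The top and W widths, the lepton mass and QED radiation are neglected. We write
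\begin{equation}
m=m_W,\qquad \Delta=m_t^2-m^2,\qquad \kappa=m^2/\Delta .
\end{equation}
For $m_t=172.5$ GeV and $m=80.4$ GeV one has $\kappa=0.2775$.

Each event is boosted along the beam until the b-jet has zero pseudorapidity, and rotated until the jet has zero azimuth. In this jet frame the axis is a fixed null vector $n=(1,\bm n)$. The jet is assigned the momentum $pn$, where $p$ is its measured transverse momentum. The lepton from the W decay is not counted in the jet. With $q$ the unobserved W momentum, we define
\begin{equation}
E=\frac{\Delta}{2\,q\cdot n}.
\label{defE}
\end{equation}

By the \emph{two-body approximation} we mean that the top quark decays through the $V-A$ current to a W-boson and a massless b-quark, and that the jet axis is the direction of this quark. The top mass constraint then shows that the quark has momentum $En$. Thus $E$ is its transverse momentum before any loss.

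Nothing is assumed about the distribution of the top momentum and spin, except that the energies are bounded. Nuclear shadowing, isospin, QCD corrections to production and rescattering of the top quark are therefore all allowed.

\subsection{Medium-induced final state interactions}

Let $Y$ denote everything measured in the event except the W decay products. It includes the jet momentum and substructure, the b-tag, the other jets and the centrality. Let $g(Y)$ be any bounded function, for example the indicator of a bin in $p$. All jet cuts are included in $g$.

The W-boson carries no color. At given $q$ and $Y$ its decay is therefore described by some spin density matrix $\rho$, whatever the strong interactions have done. Let $F_L$, $F_0$ and $F_R$ be the probabilities of spin projection $+1$, $0$ and $-1$ on the jet direction in the W rest frame. For anti-top events all spin projections are reversed, and the formulas are the same.

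In the two-body approximation the amplitude of the right-handed state vanishes, so $F_R=0$. The other two probabilities are not fixed. For a fully polarized top quark they are in the ratio
\[
F_L:F_0=2m^2(1+\cos\theta_b):m_t^2(1-\cos\theta_b),
\]
where $\theta_b$ is the angle between the b-quark and the spin in the top rest frame. Hence $F_L$ takes all values from 0 to 1.

With angular brackets denoting the expected sum over events, we look for
\begin{align}
N_i(E')&=\langle g\,F_i\,\delta(E'-E)\rangle ,\quad i=L,0,R,\nonumber\\
N&=N_L+N_0+N_R .
\label{defN}
\end{align}
Knowing $N$ for all $g$ means knowing the joint distribution of $E$ and $Y$. Normalizing it at fixed $E$ gives the quenching weight of reconstructed jets.

The usual quenching weight description assumes that the fate of a jet depends on the hard process only through the flavor and momentum of its parton. In that case $N_L$ alone is enough, because the left-handed fraction cancels in the normalization at fixed $E$ and jet direction. The derivations below do not use this assumption.

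The observables of Ref.~\cite{source} are governed by $z=p/E$. The invariant mass $M$ of the W-boson and the jet obeys
\begin{equation}
M^2=(q+pn)^2=m^2+z\Delta .
\label{mass}
\end{equation}
The shift and the smearing of $M^2$ thus measure the mean and the width of the distribution of $z$.

The same variable limits the change of the angle $\chi$ between the lepton and an undeflected massless light jet in the top rest frame. The true and reconstructed top momenta, $q+En$ and $q+pn$, have scalar product $(m_t^2+M^2)/2$. Their relative rapidity is therefore $|\ln(M/m_t)|$. A boost turns a null direction by at most its rapidity, so that
\begin{equation}
|\delta\chi|\le|\ln(M^2/m_t^2)| .
\end{equation}
For a 15\% loss this is below 0.13 rad, in line with the weak effect seen in Ref.~\cite{source}.

\subsection{Decay lepton}

In the W rest frame the lepton direction $\bm e$ has the density $(3/4\pi)\,{\rm Tr}(\rho\,\Lambda_{\bm e})$. Here
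\[
\Lambda_{\bm e}=\tfrac12(\bm J\cdot\bm e)(\bm J\cdot\bm e+1)
\]
projects on spin $+1$ along $\bm e$. The components of $\bm e$ are linear in the lepton momentum $l$, and so is $1=2\,l\cdot q/m^2$. The density can therefore be written as a homogeneous quadratic form $A(l)$, with coefficients depending on $q$ and $\rho$.

In the jet frame put $l=\varepsilon a$ with $a=(1,\bm a)$, and let $\theta$ be the angle between $\bm a$ and $\bm n$. The invariance of $\varepsilon^2d\Omega$ gives, at fixed $q$ and $\rho$,
\begin{equation}
\frac1\varepsilon=\frac{2\,q\cdot a}{m^2},\qquad
\frac{dP}{d\Omega}=\frac{4\varepsilon^4}{m^2}\,A(a).
\label{law}
\end{equation}
We use three properties of this law.

(a) At $\bm a=\bm n$ the lepton is parallel to the jet in the W rest frame as well, so $A(l)=3F_L/4\pi$. By Eqs.~(\ref{defE}) and (\ref{law}),
\begin{equation}
\varepsilon=\kappa E,\qquad
\frac{dP}{d\Omega}=\frac{3\varepsilon^2}{\pi m^2}\,F_L
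\qquad(\theta=0).
\label{coll}
\end{equation}

(b) Define the measurable quantity
\begin{equation}
E_*=\frac{\Delta}{2\,l\cdot n}=\frac Ex,\qquad x=\frac{l\cdot n}{q\cdot n}.
\end{equation}
In the W rest frame $x=(1-\cos\vartheta)/2$, where $\vartheta$ is the lepton--jet angle. Integration over the azimuth removes the off-diagonal elements of $\rho$ and leaves the standard distribution
\begin{equation}
\frac{dP}{dx}=3F_L(1-x)^2+6F_0\,x(1-x)+3F_R\,x^2 .
\label{xlaw}
\end{equation}

(c) If $\Pi$ is a polynomial of degree $d$, then
\begin{equation}
\frac{\Pi(1/\varepsilon)}{\varepsilon^{4}}\,\frac{dP}{d\Omega}
=\frac4{m^2}\,\Pi\!\left(\frac{2\,q\cdot a}{m^2}\right)A(a)
\label{poly}
\end{equation}
is a polynomial of degree at most $d+2$ in $\bm a$.

\section{Results}

We begin with the first scenario. Let $D$ be the distribution of $E_*$, and let $C$ be the lepton energy spectrum per unit solid angle in the jet direction:
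\begin{align}
D(X)&=\langle g\,\delta(X-E_*)\rangle ,\\
C(X)&=\lim_{\theta_0\to0}
\frac{\langle g\,\delta(X-\varepsilon)\,\Theta(\theta_0-\theta)\rangle}{2\pi(1-\cos\theta_0)} .
\end{align}
Limits and derivatives are taken in the sense of distributions. Since Eq.~(\ref{law}) is smooth in $\bm a$, the limit exists, and for a smooth test function the error is $O(\theta_0^2)$.

\emph{In the two-body approximation, for any production, polarization and energy loss,}
\begin{align}
N_L(E)&=\frac{\pi\Delta}{3E^2}\,C(\kappa E),
\label{NL}\\
N(E)&=\frac1{6E^2}\frac{d^2}{dE^2}\big[E^4D(E)\big]+N_L(E)\nonumber\\
&\quad-\frac1{E^2}\int_0^E dE'\,E'N_L(E').
\label{inv}
\end{align}

To prove this, sum Eq.~(\ref{coll}) over events. One finds $C(X)=3X^2N_L(X/\kappa)/(\pi m^2\kappa)$, which is Eq.~(\ref{NL}). Next substitute $x=E/X$ in Eq.~(\ref{xlaw}), with Jacobian $E/X^2$, and sum over events:
\begin{align}
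X^4D(X)=\int_0^X dE\,\big[&3E(X-E)^2N_L(E)\nonumber\\
&+6E^2(X-E)N_0(E)\nonumber\\
&+3E^3N_R(E)\big].
\end{align}
Two derivatives give
\begin{equation}
\frac{(E^4D)''}{6E^2}=N_0+\frac1{E^2}\int_0^E\!dE'E'N_L+\frac{(E^3N_R)'}{2E^2}.
\label{second}
\end{equation}
The right-hand side of Eq.~(\ref{inv}) therefore equals
\begin{equation}
N(E)+\frac12\frac{d}{dE}\big[EN_R(E)\big].
\label{corr}
\end{equation}
Setting $N_R=0$ completes the proof.

Only this last step and the interpretation of $E$ use the two-body approximation. With $E$ defined by Eq.~(\ref{defE}), Eqs.~(\ref{NL}) and (\ref{corr}) hold for arbitrary QCD radiation and jet deflection.

The terms with $N_L$ cannot be dropped. By Eq.~(\ref{second}), a left-handed sample with a single value $E_0$ has the same $D$ as a longitudinal sample with the spectrum $E_0/E^2$ for $E>E_0$. The distribution of $l\cdot n$ alone thus confuses polarization with initial momentum.

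\medskip
For moments, neither the derivative nor the collinear limit is needed. For integer $k\ge2$ let
\[
K_k(\cos\theta)=\sum_{j=0}^k(2j+1)P_j(\cos\theta),
\]
with $P_j$ the Legendre polynomials, and define the event weights
\begin{align}
u_k&=\frac{m^2}{12\,\varepsilon^2}\left(\frac\kappa\varepsilon\right)^kK_k(\cos\theta),\\
w_k&=\frac{(k+2)(k+3)}{6\,E_*^k}+\frac{k}{k+1}\,u_k .
\label{weights}
\end{align}
\emph{At every $q$ and $\rho$ their averages over the W decay are}
\begin{equation}
\overline{u_k}=\frac{F_L}{E^k},\qquad
\overline{w_k}=\frac{1+kF_R/2}{E^k}.
\label{unb}
\end{equation}

Indeed, by property (c) the function $\varepsilon^{-k-2}dP/d\Omega$ contains spherical harmonics of order at most $k$. By the addition theorem, its integral with $K_k$ is $4\pi$ times its value at $\bm n$. According to Eq.~(\ref{coll}) the integral is then $12F_L/[m^2(\kappa E)^k]$, which proves the first relation. Equation~(\ref{xlaw}) gives
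\[
\frac{(k+2)(k+3)}6\,\overline{x^k}=\frac{F_L}{k+1}+F_0+\frac{k+2}2F_R ,
\]
and the second relation follows from $F_L+F_0+F_R=1$.

In the two-body approximation we obtain
\begin{equation}
\langle g\,z^k\rangle=\frac{\langle g\,(M^2-m^2)^k\rangle}{\Delta^k}=\langle g\,p^kw_k\rangle .
\label{moments}
\end{equation}
Together with $\langle g\rangle$, the even moments already determine the distribution of the bounded positive variable $z$. The mass distribution simulated in Ref.~\cite{source} can thus be measured without the neutrino.

The weights are bounded when the W energy is bounded, so their statistical errors fall as $N_{\rm ev}^{-1/2}$. To see the size of these errors, take unpolarized top quarks at rest in the jet frame. Put $r=m^2/m_t^2$, $\sigma=\sin^2(\theta/2)$ and $\lambda=1-(1-r)\sigma$. Then $\varepsilon=\kappa E/\lambda$, $x=r\sigma/\lambda$, and
\begin{align}
dP&=\frac{6r^2(1-\sigma)}{(1+2r)\lambda^4}\,d\sigma ,\nonumber\\
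E^2w_2&=\frac{10}3x^2+\frac{2\lambda^4}{3r}(3-12\sigma+10\sigma^2).
\end{align}
The squares of the two terms average to 1.20 and 1.19, and twice their product to $-0.01$. The variance of $E^2w_2$ is therefore 1.38.

The estimator $x^2/\overline{x^2}$, which requires the polarization to be known, has variance 0.89. In this example independence of the polarization raises the error by 25\%. A constant $z$ is obtained with relative error $0.59/\sqrt{N_{\rm ev}}$, or about 2\% for a thousand events. This estimate includes no cuts, resolution or background.

\medskip
We turn to the lepton cuts. A purely angular cut is removed exactly for $N_L$. For an accepted region $\mathcal A$ of positive area, replace $K_k$ by the polynomial $K$ of degree at most $k$ on the sphere such that
\[
\int_{\mathcal A}d\Omega\,K(\bm a)\,H(\bm a)=4\pi H(\bm n)
\]
for all polynomials $H$ of degree at most $k$. It exists because the Gram matrix of spherical harmonics on $\mathcal A$ is positive definite. The proof of $\overline{u_k}=F_L/E^k$ is unchanged.

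A momentum cut destroys the polynomial property, and a further argument is needed. Suppose that a lepton is recorded only if $p_{\rm T}>p_0$, $|\eta|<\eta_0$ and $\Delta R(l,{\rm jet})>R$. Let $g$ select jets with $|\eta_{\rm jet}|\le\eta_1<\eta_0$. Assume that $q^0+|\bm q_{\rm T}|\le Q$ in the jet frame, where
\[
Q\sin^2(R/2)<\frac{m^2}{2p_0}<Q .
\]
\emph{Then, for arbitrary W spin states, the recorded events determine $N_L(E)$ uniquely for all $E>E_c$, where}
\begin{equation}
E_c=\frac{p_0}{\kappa}\,
\frac{\cos^2(R/2)}{1-2p_0Q\sin^2(R/2)/m^2}.
\label{Ec}
\end{equation}

For the proof put
\[
\tau=\frac1\varepsilon,\quad \tau_0=\frac1{p_0},\quad
\tau_1=\frac{2Q}{m^2},\quad \sigma_0=\sin^2\frac R2 .
\]
Consider the circle of lepton directions with the pseudorapidity of the jet, labeled by the azimuth $\varphi$. On it $\varepsilon=p_{\rm T}$ and $\tau\le\tau_1$.

Take two ensembles which obey the bound $Q$ and have the same recorded distribution. For a continuous function $h$, let $G_h(\bm a)$ be the difference between them of
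\[
\langle g\,h(\tau)\,\varepsilon^{-4}\,dP/d\Omega\rangle .
\]
By Eq.~(\ref{law}) it is continuous in $\bm a$, and on the circle
\begin{equation}
|G_h|\le c\max_{[0,\tau_1]}|h|
\label{bound}
\end{equation}
with a constant $c$ independent of $h$. At $\varphi=0$ it equals $\int h\,d\mu$. By Eq.~(\ref{coll}), the signed measure $\mu$ is $3\tau^2/(\pi m^2)$ times the difference of the two measures $N_L\,dE$, written in the variable $\tau=1/(\kappa E)$. We must show that $\mu$ vanishes for $E>E_c$.

First let $h$ vanish for $\tau\ge\tau_0-\delta$, with $\delta>0$. Near any point of the arc $|\varphi|>R$, all leptons contributing to $G_h$ are recorded. Hence $G_h=0$ on this arc. By Eq.~(\ref{bound}) and uniform approximation, the same holds whenever $h$ vanishes for $\tau\ge\tau_0$.

Now take $\Pi(\tau)=T_d(\xi)$, where $T_d$ is the Chebyshev polynomial and
\[
\xi=\frac{\tau_1+\tau_0-2\tau}{\tau_1-\tau_0}.
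\]
Let $h=\Pi-1$ for $\tau<\tau_0$ and $h=0$ otherwise. Then $h$ is continuous and $|\Pi-h|\le1$ on $[0,\tau_1]$. Consequently $|G_\Pi|\le c$ on the arc, for every $d$.

By property (c), the part of $G_\Pi$ even in $\varphi$ is a polynomial of degree at most $d+2$ in $\sin^2(\varphi/2)$. It is bounded by $c$ on $[\sigma_0,1]$. Chebyshev's inequality~\cite{rivlin} states that a polynomial of degree at most $j$, bounded by 1 on $[-1,1]$, is bounded by $|T_j|$ on the rest of the real axis. It gives
\begin{equation}
\left|\int T_d(\xi)\,d\mu\right|\le c\,\gamma^{d+2},\qquad
\gamma=\frac{1+\sqrt{\sigma_0}}{1-\sqrt{\sigma_0}} .
\end{equation}

For $\xi>1$ write $\xi=(\zeta+1/\zeta)/2$ with $\zeta>1$, so that $T_d=(\zeta^d+\zeta^{-d})/2$. On the rest of the support of $\mu$ one has $|T_d|\le1$. Therefore
\[
\mu_d\equiv\int_{\zeta>1}\zeta^d\,d\mu=O(\gamma^d).
\]
At large $|\omega|$ the Cauchy transform is
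\[
\int_{\zeta>1}\frac{d\mu}{\omega-\zeta}=\sum_{d\ge0}\frac{\mu_d}{\omega^{d+1}} ,
\]
and the series converges for all $|\omega|>\gamma$. The transform thus has no discontinuity across the real axis beyond $\gamma$. By the Stieltjes inversion formula, $\mu$ vanishes for $\zeta>\gamma$.

This condition reads $\xi>(1+\sigma_0)/(1-\sigma_0)$, or
\[
\tau<\frac{\tau_0-\sigma_0\tau_1}{1-\sigma_0}.
\]
With $\tau=1/(\kappa E)$ it is $E>E_c$, and the proof is complete.

In the second scenario $R=0$ and $E_c=p_0/\kappa=72$ GeV. The value of $Q$ is then irrelevant, and Eq.~(\ref{NL}) applies directly to the recorded events. For $R=0.4$ and $Q=1$ TeV one finds $E_c=92$ GeV. For narrower cones the kinematic limit $Q=\sqrt{s_{\rm NN}}\cosh\eta_1$ can be used, with no extra assumption. For central jets at $\sqrt{s_{\rm NN}}=5.5$ TeV and $R=0.2$ it gives $E_c=108$ GeV.

\medskip
Finally, \emph{for $R=0$, $p_0<m/2$ and arbitrary W spin states, the threshold $p_0/\kappa$ cannot be lowered.} Take unpolarized W-bosons with isotropic momenta in the jet frame and a smooth positive distribution of the boost rapidity $y$. The leptons are isotropic. At fixed $y$ their energy spectrum is flat in the range $|v|<y$, where $v=\ln(2\varepsilon/m)$.

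A vector polarization along the W momentum adds a term linear in $\varepsilon$. By changing this polarization and the number of W-bosons at each $y$, we can add any sufficiently small term $\alpha(y)+\beta(y)e^v$ to the spectrum. Choose $\alpha=(e^yB)'$ and $\beta=-B'$, with $B$ a small smooth bump around $y_0$. The total spectrum changes by
\begin{equation}
\int_{|v|}^\infty dy\,(\alpha+\beta e^v)=(e^v-e^{|v|})\,B(|v|).
\end{equation}
This is nonzero only near $\varepsilon=(m/2)e^{-y_0}$.

For any kinematically allowed $E<p_0/\kappa$, choose $y_0$ so that this energy equals $\kappa E$. For a narrow bump the recorded distribution does not change, whereas $N_L(E)$ does, by Eq.~(\ref{NL}). These ensembles have $F_R\ne0$, so optimality is not claimed within the two-body approximation.

\section{Conclusions}

The modification of single top decay products, predicted in Ref.~\cite{source} for one model of the medium, can be inverted without a model of the medium or of top production. Equations~(\ref{NL}) and (\ref{inv}) give the joint distribution of the initial b-quark momentum and the quenched jet for any top polarization. Equation~(\ref{moments}) gives the moments of the W-boson and b-jet invariant mass as weighted event sums. With lepton cuts, the quenching weight of reconstructed jets remains uniquely determined above the threshold~(\ref{Ec}). The results also apply to correctly paired leptons and jets in top pair events, since the second top quark may be included in $Y$.

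The loss measured in this way is the total one. It includes vacuum radiation outside the jet and the detector response, so the medium effect is its change relative to pp or peripheral events. The fraction of jets which are never reconstructed is not determined. Below $E_c$ our formulas need an acceptance correction from a production model. For $R>0$ with a momentum cut we have proved uniqueness, but no estimate of the statistical precision.

An experimental application will also require a study of backgrounds, finite widths, and the effect of hard radiation and jet deflection on the interpretation of $E$. With the $10^2$--$10^3$ single top events expected at the LHC~\cite{source}, the lowest moments are the realistic goal.

\end{document}
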